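\documentclass[11pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\coker}{coker}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\GmR}{\widehat{\mathbb{G}}_{m,R}}
\newcommand{\Uni}{\mathrm{Uni}}
\newcommand{\Art}{\mathrm{Art}_k}
\newcommand{\HU}{H^{\mathrm{U}}_*}
\newcommand{\fl}{\mathrm{fl}}
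\newcommand{\et}{\mathrm{\acute{e}t}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fm}{\mathfrak{m}}

\title{Artin--Mazur formal groups via principal units and biduality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mondal, Moulinos and Yang identified the Cartier dual of the $i$th flat Artin--Mazur formal group with the term $E_2^{i,0}$ of the coniveau spectral sequence for unipotent homology, by computing the Dieudonn\'e modules of both. We give a direct proof. Before any sheafification, the Artin--Mazur functor is the cohomology of the Cartier dual of the row $E_1^{\bullet,0}$, and the theorem follows by biduality. The argument uses no Witt vectors and no Dieudonn\'e theory, and it applies to every Cohen--Macaulay scheme of finite type over a field. As a complement, we recover Raynaud's pro-representability theorem for these functors.
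\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation \texorpdfstring{\&}{and} context}
The formal Picard group of a scheme $X$ over a field $k$ belongs to a sequence of functors introduced by Artin and Mazur in \cite{AM}. On a local Artinian $k$-algebra $A$ with residue field $k$, the $i$th of these takes the value
\begin{equation}\label{eq:AM}
\Phi^i_X(A)=\ker\bigl(H^i_{\et}(X_A,\Gm)\to H^i_{\et}(X,\Gm)\bigr).
\end{equation}
This functor can fail to be pro-representable even when $X$ is smooth and proper. For such $X$, however, its fppf sheafification $(\Phi^i_X)^{\fl}$ is pro-representable by a theorem of Raynaud \cite[Proposition~2.7.5]{Ray}; see also \cite[Theorem~1.9]{BO}. It is called the flat Artin--Mazur formal group.

A second line of work begins with a 1960 letter of Grothendieck \cite[p.~109]{GS}, which sketches a complex of generalized Jacobians serving as the homology of a smooth variety. To\"en \cite{To23} recovered this complex from a coniveau filtration on a universal homology object. Mondal, Moulinos and Yang \cite{MMY} study the unipotent version $\HU(X)$ of that object. Its coniveau spectral sequence $E_r^{i,j}$, recalled in Definition~\ref{def:coniveau}, consists of commutative unipotent group schemes. Extending a result of Mondal--Reinecke \cite{MR} that required vanishing hypotheses, they connect the two subjects as follows.

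\begin{theorem}[{\cite[Theorem~1]{MMY}}]\label{thm:MMY}
Suppose that $k$ is perfect of characteristic $p>0$ and that $X$ is smooth and proper over $k$. For every $i\ge0$ there is a canonical isomorphism of group schemes between $E_2^{i,0}$ and the Cartier dual of $(\Phi^i_X)^{\fl}$.
\end{theorem}

The proof in \cite{MMY}, the only earlier one that we know, compares Dieudonn\'e modules. It describes the $E_1$-page with the help of the Breen--Deligne resolution. It then proves $R\Hom(E_1^{\bullet,0},G)\simeq R\Gamma(X,G)$, with $R\Hom$ taken in the derived category of unipotent groups, through a study of local $\mathrm{Ext}^1$ and $\mathrm{Ext}^2$ groups. A further spectral sequence, in the limit over the Witt groups $G=W_n$, shows that $E_2^{i,0}$ has Dieudonn\'e module $\varinjlim_n H^i(X,W_n)$. Finally, a theorem of Bragg--Olsson \cite[Theorem~1.11]{BO} (cf.\ Ekedahl \cite{Eke}) gives the same answer for $(\Phi^i_X)^{\fl}$.

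Our purpose is to prove Theorem~\ref{thm:MMY} without computing either side. The duality theorems of \cite[\S5]{MMY} are independent of it and are not discussed here.

\subsection{Main theorems}
Write $J_\bullet$ for the chain complex $E_1^{\bullet,0}$. The idea is to map $J_\bullet$ into the group of principal units
\[
U_A\colon R\longmapsto 1+\fm_A\otimes_kR
\]
in place of $W_n$. This one group sees both sides of Theorem~\ref{thm:MMY}. Its cohomology on $X$ is $\Phi^*_X(A)$, and homomorphisms $G\to U_A$ are the $A$-points of the Cartier dual $G^\vee$. Moreover, $U_A$ is an iterated extension of copies of $\Ga$, so the \emph{underived} complex $\Hom(J_\bullet,U_A)$ already computes its cohomology. This gives part (1) below.

\begin{maintheorem}\label{thm:A}
Let $X$ be a Cohen--Macaulay scheme of finite type over a field $k$, and let $i\ge0$.
\begin{enumerate}
\item There is an isomorphism $\Phi^i_X(A)\simeq H^i\bigl(J_\bullet^\vee(A)\bigr)$, natural in $A$.
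\item There is a canonical isomorphism $\bigl((\Phi^i_X)^{\fl}\bigr)^\vee\simeq E_2^{i,0}$.
\end{enumerate}
\end{maintheorem}

Part (2) contains Theorem~\ref{thm:MMY}. It follows formally from part (1), because Cartier duality turns cokernels into kernels and is insensitive to sheafification.

The usual formula for the Cartier dual makes sense for any abelian functor on Artinian algebras (Definition~\ref{def:dual}). Thus even Raynaud's theorem is not used in the proof; it only justifies calling $(\Phi^i_X)^{\fl}$ a formal group. For completeness, we deduce it from part (1) as well.

\begin{maintheorem}\label{thm:B}
In the situation of Theorem~\ref{thm:A}, suppose that $k$ has characteristic $p>0$. Then $(\Phi^i_X)^{\fl}\simeq(E_2^{i,0})^\vee$. In particular, $(\Phi^i_X)^{\fl}$ is pro-representable.
\end{maintheorem}

\begin{remark}[Earlier work]
From \cite{MMY} we take only the definitions of the objects in Theorem~\ref{thm:MMY}. The idea that $J_\bullet$ corepresents Cousin complexes is Grothendieck's. It was established in \cite{To23} for smooth schemes and in \cite[\S3]{MMY} for Cohen--Macaulay schemes. Proposition~\ref{prop:cousin} is an easy case of it, which we prove directly; the depth argument there is the one behind the purity statements of those papers. The description of $\Phi^i_X$ by principal units goes back to \cite{AM}, and the groups $U_A$ are used to compute Cartier duals in Russell's work on Albanese varieties \cite{Rus}. Our contribution is to combine these into Theorem~\ref{thm:A}(1), and to observe that biduality then replaces Dieudonn\'e theory.
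\end{remark}

\subsection{Outline}
Section~\ref{sec:homology} recalls unipotent homology and proves two general lemmas. Section~\ref{sec:coniveau} relates $J_\bullet$ to the Cousin complex. Theorem~\ref{thm:A}, and with it Theorem~\ref{thm:MMY}, is proved in Section~\ref{sec:AM}. Section~\ref{sec:rep} proves Theorem~\ref{thm:B} and is not used elsewhere.

\subsection{Notation \texorpdfstring{\&}{and} conventions}
\begin{enumerate}
\item We fix a field $k$. The category of local Artinian $k$-algebras with residue field $k$ is denoted by $\Art$; its fppf covers are the flat maps $A\to A'$. See Remark~\ref{rem:site} for non-local algebras.
\item Stacks are hypercomplete fpqc sheaves on affine $k$-schemes, and $\cD$ is the derived $\infty$-category of abelian fpqc sheaves. For $M\in\cD$ and an abelian sheaf $G$, we write $\pi_nM$ for the homology sheaves of $M$ and put $H^n(M,G)=\pi_0\Map_{\cD}(M,G[n])$. Universes are left implicit, as in \cite{MMY}.
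\item $\Uni$ is the category of commutative unipotent affine group schemes over $k$, not necessarily of finite type. We use these standard facts \cite[III \S3, IV \S2]{DG}.
\begin{itemize}
\item[(U1)] $\Uni$ is closed under kernels, cokernels, extensions and limits in abelian fpqc sheaves.
\item[(U2)] If $0\ne G\in\Uni$, then $\Hom(G,\Ga)\neq0$ and $\Hom(G,\Gm)=0$.
\item[(U3)] If $U\in\Uni$ is of finite type, then $\Hom(\varprojlim G_\alpha,U)=\varinjlim\Hom(G_\alpha,U)$ for every cofiltered system $(G_\alpha)$ in $\Uni$.
\end{itemize}
\end{enumerate}

\section{Unipotent homology}\label{sec:homology}

We need two facts about To\"en's affine stacks, which are the stacks $\Spec B$ attached to cosimplicial $k$-algebras $B$. First, $\Spec$ turns homotopy colimits into limits, and $Y\simeq\Spec R\Gamma(Y,\cO)$ for an affine stack $Y$ \cite[\S2.2]{To06}. Second, a pointed connected stack is affine if and only if its homotopy sheaves are unipotent affine group schemes \cite[Th\'eor\`emes 2.4.1 and 2.4.5]{To06}.

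A \emph{unipotent $\mathbb Z$-module} is an object $M\in\cD$ such that every $\Omega^\infty(M[n])$ is an affine stack. By the second fact, the connective ones form the full subcategory
\[
\cU=\{M\in\cD_{\ge0} : \pi_nM\in\Uni\text{ for all }n\}.
\]
It is closed under cofibers by (U1).

\begin{definition}[Unipotent homology; {\cite[\S2.3]{MMY}, cf.\ \cite[\S4]{To23}}]
The functor $\HU$ from stacks to $\cU$ is the left adjoint of $\Omega^\infty$.
\end{definition}

Applying the adjunction to the objects $G[n]$, for $G\in\Uni$ and $n\ge0$, gives
\begin{equation}\label{eq:adj}
R\Hom(\HU(Y),G)\simeq R\Gamma_{\mathrm{fpqc}}(Y,G).
\end{equation}

\begin{lemma}[Hurewicz]\label{lem:hurewicz}
Let $M\in\cU$ and $i\ge 0$, and suppose that $H^n(M,\Ga)=0$ for $n<i$. Then $M$ is $i$-connective, and the natural map $H^i(M,G)\to\Hom(\pi_iM,G)$ is bijective for all $G\in\Uni$.
\end{lemma}

\begin{proof}
If $M$ is $n$-connective, then $H^n(M,G)=\Hom(\pi_nM,G)$. When $n<i$, the case $G=\Ga$ and (U2) give $\pi_nM=0$. Now use induction on $n$.
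\end{proof}

\begin{lemma}[Cofiltered limits]\label{lem:limits}
Let $(M_\alpha)$ be a cofiltered system in $\cU$, with limit $M$ in $\cD$. Then $\pi_nM=\varprojlim\pi_nM_\alpha$ for all $n\in\mathbb Z$. In particular, $M$ lies in $\cU$ and is also the limit there.
\end{lemma}

\begin{proof}
First let $(G_\alpha)$ be a cofiltered system in $\Uni$, with limit $G$ in $\Uni$. The stack $K(G,n)$ is, functorially in $G$, the realization of a simplicial affine scheme whose terms are finite powers of $G$. Taking functions termwise gives
\[
R\Gamma(K(G,n),\cO)\simeq\varinjlim R\Gamma(K(G_\alpha,n),\cO).
\]
All these stacks are affine, so applying $\Spec$ yields $K(G,n)\simeq\varprojlim K(G_\alpha,n)$ for every $n$. Hence $G$ is also the limit of $(G_\alpha)$ in $\cD$.

In general, put $N_m=\varprojlim_\alpha\tau_{\le m}M_\alpha$. Then $N_{-1}=0$, and by the first paragraph the fiber of $N_m\to N_{m-1}$ is the group scheme $\varprojlim_\alpha\pi_mM_\alpha$ placed in degree $m$. So $(N_m)$ is a Postnikov tower. The category $\cD$ is left complete \cite[Example~3.1.7, Proposition~3.3.3]{BS}: every object is the limit of its truncations, and every Postnikov tower consists of the truncations of its limit. Therefore $M\simeq\varprojlim_mN_m$ and $\tau_{\le m}M\simeq N_m$.
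\end{proof}

\section{Coniveau filtration and the Cousin complex}\label{sec:coniveau}

From now on, $X$ is a Cohen--Macaulay scheme of finite type over $k$, of dimension $d$. The set of its points of codimension $i$ is denoted by $X^{(i)}$.

\begin{definition}[Coniveau spectral sequence; {\cite[\S3]{To23}, \cite[\S3.1]{MMY}}]\label{def:coniveau}
Put $T_i=\varprojlim_C\HU(X\setminus C)$, where $C$ runs over the closed subsets of codimension $\ge i$. This gives a finite filtration
\[
0=T_0\to T_1\to\dots\to T_{d+1}=\HU(X),\qquad \gr^i=\cofib(T_i\to T_{i+1}).
\]
The \emph{coniveau spectral sequence} is the associated spectral sequence, with $E_1^{i,j}=\pi_{i+j}\gr^i$. Thus $J_i=\pi_i\gr^i$, the differential of $J_\bullet$ comes from the boundary maps $\gr^{i+1}\to\gr^{i}[1]$, and $E_2^{i,0}=H_i(J_\bullet)$.
\end{definition}

Call $U\in\Uni$ \emph{split} if it has a finite filtration with graded pieces isomorphic to $\Ga$.

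\begin{proposition}\label{prop:cousin}
For split $U$ there is an isomorphism, natural in $U$,
\[
H^i\bigl(\Hom(J_\bullet,U)\bigr)\simeq H^i_{\et}(X,U).
\]
\end{proposition}

\begin{proof}
A \emph{flag} $Z$ is a chain of closed subsets $X=Z^0\supseteq\dots\supseteq Z^{d+1}=\emptyset$ with $Z^i$ of codimension $\ge i$. Flags form a directed set under termwise inclusion. Put
\[
M^i_Z=\cofib\bigl(\HU(X\setminus Z^i)\to\HU(X\setminus Z^{i+1})\bigr)\in\cU .
\]
Every closed subset of codimension $\ge i$ lies in $Z^i$ for some flag $Z$. Hence $\gr^i=\varprojlim_ZM^i_Z$, compatibly with boundary maps.

By \eqref{eq:adj} and flat descent, $H^n(M^i_Z,\Ga)$ is the Zariski local cohomology group $H^n_{Z^i\setminus Z^{i+1}}(X\setminus Z^{i+1},\cO)$. Two classical facts apply to it.
\begin{itemize}
\item[(a)] It vanishes for $n<i$, since $\cO_X$ has depth $\ge i$ along $Z^i$ \cite[Theorem~3.8]{LC}.
\item[(b)] Its colimit over $Z$ is $\bigoplus_{x\in X^{(i)}}H^n_{\fm_x}(\cO_{X,x})$ \cite[IV \S1]{RD}. This vanishes for $n\neq i$, since each $\cO_{X,x}$ is Cohen--Macaulay of dimension $i$.
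\end{itemize}
Using Lemma~\ref{lem:limits}, then (U3), and then Lemma~\ref{lem:hurewicz} together with (a), we get
\begin{equation}\label{eq:cousin}
\Hom(J_i,U)=\Hom\bigl(\varprojlim_Z\pi_iM^i_Z,U\bigr)=\varinjlim_Z\Hom(\pi_iM^i_Z,U)=\varinjlim_ZH^i(M^i_Z,U).
\end{equation}

Now apply $R\Hom(-,U)$ to the finite filtration of $\HU(X)$ by the $\HU(X\setminus Z^i)$, and take the colimit over $Z$. By \eqref{eq:adj}, this gives the usual coniveau spectral sequence
\[
{}'E_1^{i,j}=\varinjlim_ZH^{i+j}(M^i_Z,U)\Longrightarrow H^{i+j}_{\mathrm{fpqc}}(X,U).
\]
By (b) and induction on the filtration of $U$, it is concentrated in the row $j=0$. By \eqref{eq:cousin}, that row is the complex $\Hom(J_\bullet,U)$, since both differentials are induced by the maps $M^{i+1}_Z\to M^i_Z[1]$. Finally, fpqc and \'etale cohomology agree for $\Ga$, and hence for $U$ by the five lemma.
\end{proof}

\section{Artin--Mazur formal groups}\label{sec:AM}

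For $A\in\Art$, the group $U_A$ of principal units is the kernel in the sequence
\begin{equation}\label{eq:units}
1\to U_A\to\Res_{A/k}\Gm\to\Gm\to1,
\end{equation}
which has a section given by $k\to A$. The subgroups $1+\fm_A^j\otimes R$ filter $U_A(R)$ with graded pieces $(\fm_A^j/\fm_A^{j+1})\otimes R$. So $U_A$ is a split unipotent group.

We can also fix the $k$-algebra $R$ and let $A$ vary. This gives the functor
\[
\GmR\colon\Art\to\mathrm{Ab},\qquad A\longmapsto1+\fm_A\otimes R,
\]
which is an fppf sheaf by faithfully flat descent.

\begin{definition}[Cartier duals]\label{def:dual}
For $G\in\Uni$ and for a functor $\Phi\colon\Art\to\mathrm{Ab}$, put
\[
G^\vee(A)=\Hom_A(G_A,\mathbb G_{m,A}),\qquad \Phi^\vee(R)=\Hom(\Phi,\GmR).
\]
\end{definition}

Classical Cartier duality \cite[Chapter~II]{Dem} says that $G\mapsto G^\vee$ is an anti-equivalence from $\Uni$ to connected commutative formal groups, and that evaluation is an isomorphism
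\begin{equation}\label{eq:bidual}
G\xrightarrow{\ \sim\ }(G^\vee)^\vee .
\end{equation}
In particular, $\Phi^\vee$ is the usual Cartier dual when $\Phi$ is a connected formal group.

Let us recall why \eqref{eq:bidual} holds in this form. The group $G^\vee(A)$ consists of the group-like elements of $\cO(G)\otimes A$, so $G^\vee$ is pro-represented by the local profinite algebra $B_G=\Hom_k(\cO(G),k)$. By Yoneda's lemma, a map of set-valued functors $G^\vee\to\GmR$ is a linear map $\lambda\colon\cO(G)\to R$ with $\lambda(1)=1$. It respects the group laws exactly when $\lambda$ is multiplicative, that is, when $\lambda\in G(R)$.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
(1) Pushforward along the finite map $X_A\to X$ is exact on \'etale sheaves, so $H^i_{\et}(X_A,\Gm)=H^i_{\et}(X,\Res_{A/k}\Gm)$. For $G\in\Uni$ we have $G^\vee(A)=\Hom(G,\Res_{A/k}\Gm)$ by adjunction, and $\Hom(G,\Gm)=0$. Thus \eqref{eq:units} and its section give
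\begin{equation}\label{eq:two}
\Phi^i_X(A)=H^i_{\et}(X,U_A),\qquad G^\vee(A)=\Hom(G,U_A),
\end{equation}
naturally in $A$ and $G$. Now take $U=U_A$ in Proposition~\ref{prop:cousin}.

(2) Let $L=\coker(J_{i+1}\to J_i)\in\Uni$, so that $E_2^{i,0}=\ker(L\to J_{i-1})$. By \eqref{eq:two}, $L^\vee(A)$ is the group of $i$-cocycles of $J_\bullet^\vee(A)$. Part (1) therefore says that
\[
J_{i-1}^\vee\to L^\vee\to\Phi^i_X\to0
\]
is an exact sequence of functors on $\Art$. Applying $\Hom(-,\GmR)$ and \eqref{eq:bidual}, we obtain an exact sequence, natural in $R$,
\[
0\to(\Phi^i_X)^\vee(R)\to L(R)\to J_{i-1}(R).
\]
Hence $(\Phi^i_X)^\vee\simeq E_2^{i,0}$. Since each $\GmR$ is an fppf sheaf, $\bigl((\Phi^i_X)^{\fl}\bigr)^\vee=(\Phi^i_X)^\vee$. No choices were made, so the isomorphism is canonical.
\end{proof}

Smooth schemes are Cohen--Macaulay, so Theorem~\ref{thm:MMY} is proved.

\begin{remark}[Non-local algebras]\label{rem:site}
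One can also define $\Phi^i_X$ and its sheafification on all finite $k$-algebras, with $X_{A_{\mathrm{red}}}$ in place of $X$ in the target in \eqref{eq:AM}; compare \cite[1.4]{BO}. When $k$ is perfect, $A\to A_{\mathrm{red}}$ has a unique section. All our arguments then apply on this site, with $\fm_A$ read as the nilradical and the last term of \eqref{eq:units} read as $\Res_{A_{\mathrm{red}}/k}\Gm$.
\end{remark}

\section{Pro-representability}\label{sec:rep}

In this section $k$ has characteristic $p>0$.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The contravariant functor $G\mapsto G^\vee$ from $\Uni$ to fppf sheaves on $\Art^{\mathrm{op}}$ is left exact by \eqref{eq:two}, and hence exact by Lemma~\ref{lem:extend} below. So the $i$th cohomology sheaf of $J_\bullet^\vee$ is $H_i(J_\bullet)^\vee=(E_2^{i,0})^\vee$. By Theorem~\ref{thm:A}(1), this sheaf is $(\Phi^i_X)^{\fl}$.
\end{proof}

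For groups of finite type, the fppf exactness of Cartier duality is known; see Rosengarten \cite[Chapter~2]{Ros}. We give a direct argument from two standard facts (\cite[Chapter~II]{Dem}, \cite[2.4]{SGA3}).
\begin{itemize}
\item[(C1)] If $0\to H\to G\to Q\to0$ is exact in $\Uni$, then $B_G$ is topologically free over $B_H$, that is, a product of copies of $B_H$. Moreover, $B_G\widehat\otimes_{B_H}k=B_Q$.
\item[(C2)] The Verschiebung $G^{(p)}\to G$ induces the $p$th power map $B_G^{(p)}\to B_G$. It is natural in $G$ and is zero for $G=\Ga$.
\end{itemize}

\begin{lemma}[Extending characters]\label{lem:extend}
Let $H\subseteq G$ in $\Uni$, let $A\in\Art$, and let $\chi\in H^\vee(A)$. There is a flat map $A\to A'$ in $\Art$ such that $\chi_{A'}$ lifts to $G^\vee(A')$.
\end{lemma}

\begin{proof}
Write $G$ as the limit of its finite type quotients $G/N$. By (U3), the homomorphism $\chi\colon H\to U_A$ factors through some $H/(H\cap N)$, so we may assume that $G$ is of finite type. Then $Q=G/H$ has a finite filtration whose graded pieces embed in $\Ga$ \cite[IV \S2, 2.5]{DG}. Extending $\chi$ one step at a time, we may assume that $Q\subseteq\Ga$.

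The group $Q$ is the kernel of an additive polynomial, possibly zero. So $\cO(Q)$ has a basis $(x^m)_{0\le m<p^n}$ with $x$ primitive, for some $0\le n\le\infty$. Its dual $B_Q$ is a divided power algebra. Explicitly, let $\partial_j$ be dual to $x^{p^j}$ for $0\le j<n$. Then $\partial_j^p=0$, and the monomials in the $\partial_j$ with exponents $<p$ form a topological basis of $B_Q$.

View $\chi$ as a continuous map $B_H\to A$, and put $S=B_G\widehat\otimes_{B_H}A$. We need a continuous $A$-algebra map from $S$ to some flat $A'$. By (C1), $S$ is topologically free over $A$ and $S/\fm_AS=B_Q$. The Verschiebung of $Q$ is zero, so that of $G$ factors through $H$. By (C2), all $p$th powers in $B_G$ lie in $B_H$. Hence all $p$th powers in $S$ lie in $A$.

Lift the $\partial_j$ to elements $y_j\in S$ by a continuous linear section of $S\to B_Q$. Each open ideal of $S$ contains almost all $y_j$. As $\fm_A$ is nilpotent, the monomials in the $y_j$ with exponents $<p$ form a topological $A$-basis of $S$. The elements $a_j=y_j^p$ lie in $\fm_A$, and almost all of them vanish because $A$ is discrete in $S$. Choose a finite $r\le n$ with $a_j=0$ for $j\ge r$. The closed $A$-span of the basis monomials involving some $y_j$ with $j\ge r$ is then an open ideal of $S$, with quotient
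\[
A'=A[y_0,\dots,y_{r-1}]/(y_j^p-a_j)_{j<r}.
\]
This algebra is finite free over $A$ and lies in $\Art$.
\end{proof}

\begin{thebibliography}{MMY25}

\bibitem[AM77]{AM} M.~Artin and B.~Mazur, \emph{Formal groups arising from algebraic varieties}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{10} (1977), 87--131.

\bibitem[BO26]{BO} D.~Bragg and M.~Olsson, \emph{The structure of flat cohomology}, arXiv:2612.38038. (The results on Artin--Mazur groups first appeared in an early version of arXiv:2107.11492.)

\bibitem[BS15]{BS} B.~Bhatt and P.~Scholze, \emph{The pro-\'etale topology for schemes}, Ast\'erisque \textbf{369} (2015), 99--201.

\bibitem[CS01]{GS} P.~Colmez and J.-P.~Serre (eds.), \emph{Correspondance Grothendieck--Serre}, Documents Math\'ematiques 2, Soc. Math. France, 2001.

\bibitem[Dem72]{Dem} M.~Demazure, \emph{Lectures on $p$-divisible groups}, Lecture Notes in Math. 302, Springer, 1972.

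\bibitem[DG70]{DG} M.~Demazure and P.~Gabriel, \emph{Groupes alg\'ebriques, Tome I}, Masson and North-Holland, 1970.

\bibitem[Eke85]{Eke} T.~Ekedahl, \emph{On the multiplicative properties of the de Rham--Witt complex. II}, Ark. Mat. \textbf{23} (1985), 53--102.

\bibitem[Gab70]{SGA3} P.~Gabriel, \emph{\'Etude infinit\'esimale des sch\'emas en groupes: groupes formels}, SGA~3, Expos\'e $\mathrm{VII}_B$, Lecture Notes in Math. 151, Springer, 1970.

\bibitem[Har66]{RD} R.~Hartshorne, \emph{Residues and duality}, Lecture Notes in Math. 20, Springer, 1966.

\bibitem[Har67]{LC} R.~Hartshorne, \emph{Local cohomology} (a seminar given by A.~Grothendieck), Lecture Notes in Math. 41, Springer, 1967.

\bibitem[MMY25]{MMY} S.~Mondal, T.~Moulinos and L.~Yang, \emph{Artin--Mazur formal groups and Milne duality via unipotent spectra}, arXiv:2510.06152.

\bibitem[MR23]{MR} S.~Mondal and E.~Reinecke, \emph{Unipotent homotopy theory of schemes}, arXiv:2302.10703.

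\bibitem[Ray79]{Ray} M.~Raynaud, \emph{``$p$-torsion'' du sch\'ema de Picard}, Ast\'erisque \textbf{64} (1979), 87--148.

\bibitem[Ros18]{Ros} Z.~Rosengarten, \emph{Tate duality in positive dimension over function fields}, arXiv:1805.00522.

\bibitem[Rus13]{Rus} H.~Russell, \emph{Albanese varieties with modulus over a perfect field}, Algebra Number Theory \textbf{7} (2013), 853--892.

\bibitem[To\"e06]{To06} B.~To\"en, \emph{Champs affines}, Selecta Math. (N.S.) \textbf{12} (2006), 39--135.

\bibitem[To\"e23]{To23} B.~To\"en, \emph{Generalized local jacobians and commutative group stacks}, arXiv:2308.01670.

\end{thebibliography}
\end{document}
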